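\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\ka}{\langle\kappa\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds for the $(\kappa,a)$-generalized Fourier kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kernel of the $(\kappa,a)$-generalized Fourier transform on $\mR^m$, $m\ge 2$, is known to be bounded by $1$ when $2/a$ is an integer. We remove this arithmetic restriction. For $m\ge3$, any root system and any $\kappa\ge0$, the kernel is shown to be bounded by $1$ for all $0<a\le1$. Together with known results, this shows that the bound holds if and only if $0<a\le 1$ or $a=2$. The same is true for $m=1,2$ when $\ka\ge1/2$. For $m=2$ and $\kappa=0$, in contrast, the condition $2/a\in\mathbb{N}$ is necessary. The proof writes the kernel in the Laplace domain in terms of a signed measure, whose negative part is then controlled.

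~\\
{\em Keywords}: Generalized Fourier transform, Dunkl operators, Bessel function, Laplace transform, Dirichlet mean

~\\
{\em Mathematics Subject Classification:} 42B10, 33C10, 33C52
\end{abstract}

\tableofcontents

\section{Introduction}

The $(\kappa,a)$-generalized Fourier transform of Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO} is a unitary operator on a weighted $L^2$ space over $\mR^m$. It depends on a multiplicity function $\kappa\ge0$ and a parameter $a>0$. Its kernel satisfies $B_{\kappa,a}(0,y)=1$, so the best uniform bound one can hope for is
\begin{equation}\label{one}
\sup_{x,y\in\mR^m}|B_{\kappa,a}(x,y)|=1.
\end{equation}
Gorbachev, Ivanov and Tikhonov \cite{GIT16} conjectured that (\ref{one}) holds whenever $2\ka+m+a\ge3$.

For $m\ge2$, the cases $a=2$ and $a=1$ are in \cite{Ro} and \cite{BKO}. Constales, De Bie and Lian \cite[Theorem 9]{CDL} proved (\ref{one}) for $\kappa=0$ and all $a=2/n$, $n\in\mathbb{N}$. The extension to $\kappa\ge0$, and to $m=1$ with $\ka\ge 1/2$, is given in \cite{GIT23}. There it is also shown that (\ref{one}) always fails for $a\in(1,2)\cup(2,\infty)$. For $0<a\le1$ and $m\ge 2$, Taira and Tamori \cite{TT} bounded the kernel by an unspecified constant; see \cite{DLM} for other estimates. What remains of the conjecture is therefore the range $0<a<1$ with $2/a\notin\mathbb{N}$. To our knowledge, (\ref{one}) was not known for any such $a$.

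Our starting point is the method of \cite{CDL}. Put $b=2/a$ and $\lambda=\ka+(m-2)/2$. When $b$ is an integer, the kernel in the Laplace domain is governed by a product $\prod_{l=1}^{b}(s+ip_l)^{-\lambda}$ with real $p_l$, and the bound follows from the convolution formula. For other $b>2$ we will find instead
\[
\exp\Big(-\lambda\int_{\mR}\log(s+ip)\,d\nu(p)\Big),
\]
where $\nu$ is a signed measure of mass $b$. Its negative part must be compensated by cancellation between its atoms. We do this by a perturbation argument for intermediate values of $|x||y|$. Small values are treated by comparison with a Neumann series, and large values by the maximum principle and a contour integral.

The main result is Theorem \ref{main}, which gives (\ref{one}) whenever
\[
0<a\le 1\qquad\mbox{and}\qquad (2\ka+m-2)\lfloor 1/a\rfloor\ge1.
\]
For $m\ge3$ the second condition is automatic, and Corollary \ref{class} lists all parameters for which (\ref{one}) holds. Dimension one is treated in Theorem \ref{dim1}. Hence the remaining part of the conjecture is true in every dimension $m\ne2$. For $m=2$ it is true when $a\le1/2$, but Theorem \ref{counter} shows that it is false for $a$ close to $1$. Theorem \ref{dim2} settles the case $m=2$, $\kappa=0$. We do not determine the exact range of (\ref{one}) for $m\le2$ and $0<\ka<1/2$.

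Section \ref{prelim} collects the tools we need. The measure $\nu$ is studied in Section \ref{lap}, and the main theorem is proved in Section \ref{bounds}. Section \ref{low} deals with dimensions one and two.

\section{Preliminaries}\label{prelim}

Let $\mathcal{R}$ be a reduced root system in $\mR^m$, $\kappa\ge0$ a multiplicity function and $\ka=\frac12\sum_{\alpha\in\mathcal{R}}\kappa(\alpha)$. Throughout, we write
\[
b=\frac2a,\qquad \lambda=\ka+\frac{m-2}{2},\qquad M=b\lambda,\qquad t=b\,(|x||y|)^{1/b}.
\]
For $\lambda>0$ and $\xi=\cos\theta$, $0\le\theta\le\pi$, define
\begin{equation}\label{psi}
\Psi_{b,\lambda}(t,\xi)=\Gamma(M+1)\Big(\frac2t\Big)^{M}\sum_{j=0}^\infty e^{-i\pi bj/2}\,\frac{\lambda+j}{\lambda}\,C_j^\lambda(\xi)\,J_{M+bj}(t).
\end{equation}
The estimate $|J_\alpha(t)|\le(t/2)^\alpha/\Gamma(\alpha+1)$ shows that $\Psi=\Psi_{b,\lambda}$ is continuous in all its variables, up to $t=0$ and $\lambda=0$. It also justifies the termwise Laplace transforms below. By \cite{BKO} (see also \cite[Section 4]{GIT23}),
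\begin{equation}\label{ros}
B_{\kappa,a}(x,y)=\int\Psi_{b,\lambda}\big(t,\langle x/|x|,\eta\rangle\big)\,d\mu_{y/|y|}(\eta),
\end{equation}
where $\mu_y$ is R\"osler's probability measure \cite{Ro}, supported in the convex hull of the orbit of $y$ under the reflection group.

Laplace's integral for the Gegenbauer polynomials reads
\begin{equation}\label{geg}
\frac{\lambda+j}{\lambda}C_j^\lambda(\cos\theta)=c_j(\lambda)\,\frac{\int_0^\pi(\cos\theta+i\sin\theta\cos\psi)^j\sin^{2\lambda-1}\psi\,d\psi}{\int_0^\pi\sin^{2\lambda-1}\psi\,d\psi},
\end{equation}
where $c_j(\lambda)=\frac{\lambda+j}{\lambda}\frac{(2\lambda)_j}{j!}$ is nondecreasing in $\lambda$. The same coefficients appear in the Neumann series \cite[\S5.2]{W}
\begin{equation}\label{neu}
\Gamma(M+1)\Big(\frac2t\Big)^M\sum_{j=0}^\infty c_j(M/2)\,J_{M+2j}(t)=1.
\end{equation}

The first positive zero $j_\alpha$ of $J_\alpha$ is concave in $\alpha\ge0$ \cite{E} and exceeds $\alpha$. So $j_\alpha-\alpha$ is nondecreasing, and $j_0=2.40\ldots$, $j_1=3.83\ldots$ give
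\begin{equation}\label{zero}
j_\alpha>\alpha+2\quad(\alpha\ge0),\qquad j_\alpha>\alpha+2.8\quad(\alpha\ge1).
\end{equation}
Moreover, $\max_{t>0}|J_\alpha(t)|$ decreases in $\alpha>0$ \cite{L}. It is attained at the first positive critical point $j'_\alpha$, and $j'_\alpha>\sqrt{\alpha(\alpha+2)}$, see \cite[\S15.3]{W}.

\begin{lemma}\label{bes}
If $2\le\alpha\le\beta$ and $0<t\le\alpha+0.8$, then $0<J_\beta(t)\le J_\alpha(t)$.
\end{lemma}
\begin{proof}
Bessel's equation gives $t(J_\beta'J_\alpha-J_\beta J_\alpha')=(\beta^2-\alpha^2)\int_0^tJ_\alpha J_\beta\,dr/r$. Hence $J_\beta/J_\alpha$ is nondecreasing on $(0,j'_\alpha]$. It is at most $1$ at $j'_\alpha$, and $j'_\alpha>\alpha+0.8$.
\end{proof}

For $X>0$ and $0<\alpha\le1$ we use the inequalities of Wendel and Kershaw,
\begin{equation}\label{gam}
\Gamma(X+\alpha)\le X^\alpha\,\Gamma(X),\qquad \Gamma(X+1)\ge(X+\alpha/2)^{1-\alpha}\,\Gamma(X+\alpha).
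\end{equation}
The first is the log-convexity of $\Gamma$. In the second, the ratio of the two sides tends to $1$ at infinity, and by convexity of $1/X$ it does not increase under $X\mapsto X+1$.

For $\alpha>0$ and $p\in\mR$, put $e_{\alpha,p}(t)=t^{\alpha-1}e^{-ipt}/\Gamma(\alpha)$ and $e_\alpha=e_{\alpha,0}$. Then $\mathcal{L}e_{\alpha,p}=(s+ip)^{-\alpha}$ and $e_\alpha*e_\beta=e_{\alpha+\beta}$, where $\mathcal{L}$ is the Laplace transform and $*$ the Laplace convolution. The following identity for Dirichlet means is often named after Markov and Krein.

\begin{theorem}\cite{CR,K}\label{MK}
Let $\omega$ be a positive measure on $\mR$ of mass $\alpha\in(0,\infty)$ with $\int\log(1+|p|)\,d\omega<\infty$. There is a probability measure $\tilde\omega$ on the closed convex hull of the support of $\omega$ such that
\[
\exp\Big(-\int\log(s+ip)\,d\omega(p)\Big)=\int(s+ip)^{-\alpha}\,d\tilde\omega(p),\qquad {\rm Re}\,s>0.
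\]
\end{theorem}

The inverse Laplace transform of this function is $f_\omega=\int e_{\alpha,p}\,d\tilde\omega(p)$. Clearly $|f_\omega|\le e_\alpha$ and $f_{\omega+\omega'}=f_\omega*f_{\omega'}$. For finitely many equal atoms, this bound is \cite[Lemma 2]{CDL}. It can be improved when two atoms are separated.

\begin{lemma}\label{two}
Let $0<\alpha,\beta\le1$ and $|p-p'|\ge d>0$. Then
\[
|e_{\alpha,p}*e_{\beta,p'}|\le d^{-\alpha}e_\beta+d^{-\beta}e_\alpha,\qquad |e_{\alpha,p}*e_{1,p'}|\le(1+\alpha)\,d^{-\alpha}.
\]
\end{lemma}
\begin{proof}
We may assume $|p-p'|=d$. In $\int_0^te^{idr}r^{\alpha-1}(t-r)^{\beta-1}dr$, move the path to the rays $r=i\sigma$ and $r=t+i\sigma$, $\sigma>0$. Since $|t\pm i\sigma|\ge t$, the first bound follows.

For the second, put $T=dt$ and $\varrho=T^{\alpha-1}/\Gamma(1+\alpha)$. The trivial bound and the first bound give $d^\alpha|e_{\alpha,p}*e_{1,p'}|\le\min(\varrho T,1+\alpha\varrho)$. By (\ref{gam}), $\Gamma(2)\le(1+\alpha)^{1-\alpha}\Gamma(1+\alpha)$, so $\varrho\le1$ for $T\ge1+\alpha$. As $\varrho T$ increases with $T$, we also have $\varrho T\le1+\alpha$ for $T\le1+\alpha$.
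\end{proof}

\section{The kernel in the Laplace domain}\label{lap}

\subsection{Reduction of the parameters}

Let $R=s+\sqrt{s^2+1}$ and $z=e^{-i\pi b/2}R^{-b}$. Recall that $\mathcal{L}(\alpha J_\alpha(t)/t)=R^{-\alpha}$. The generating function of the Gegenbauer polynomials then gives
\begin{equation}\label{F}
F(s):=\mathcal{L}(e_M\Psi)(s)=(2/R)^M(1-2\xi z+z^2)^{-\lambda}.
\end{equation}
This is a form of \cite[Corollary 1]{CDL}. Write $\|\Psi_{b,\lambda}\|$ for the supremum of $|\Psi_{b,\lambda}|$ over $t\ge0$ and $|\xi|\le1$.

\begin{lemma}\label{red}
Let $k\in\mathbb{N}$. Then $\|\Psi_{kb,\lambda}\|\le\|\Psi_{b,k\lambda}\|\le\|\Psi_{b,\lambda}\|^k$.
\end{lemma}
\begin{proof}
By (\ref{F}), $e_{kM}\Psi_{b,k\lambda}$ is the $k$-fold convolution power of $e_M\Psi_{b,\lambda}$. This gives the second inequality. For the first, let $\xi_l=\cos((\theta+2\pi l)/k)$ and $\omega=\lambda\sum_{l=1}^k\delta_{\xi_l}$. By Theorem \ref{MK} and analytic continuation,
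\[
(1-2\xi z^k+z^{2k})^{-\lambda}=\prod_{l=1}^k(1-2\xi_lz+z^2)^{-\lambda}=\int_{-1}^1(1-2pz+z^2)^{-k\lambda}\,d\tilde\omega(p)
\]
for $|z|<1$. Hence $\Psi_{kb,\lambda}(t,\xi)=\int\Psi_{b,k\lambda}(t,p)\,d\tilde\omega(p)$.
\end{proof}

\subsection{The signed measure when $2/a$ is not an integer}

Let $b=N+\eps>2$, with $N\in\mathbb{N}$ and $0<\eps<1$, and put $q=\pi\eps$. Let $\theta'=\theta$ for $N$ even and $\theta'=\pi-\theta$ for $N$ odd. We assume $\theta'\neq q$.

The variable $w=is$ runs through the upper half-plane. Write $w=\cosh u$ with ${\rm Re}\,u>0$ and $0<{\rm Im}\,u<\pi$. Then $R=-ie^u$, $z=e^{-bu}$ and $F=i^MP^{-\lambda}$, where $P(w)=2^{1-b}(\cosh bu-\xi)$ and
\[
\log P=bu-b\log2+\log(1-ze^{i\theta})+\log(1-ze^{-i\theta})=b\log w+O(|w|^{-2}).
\]
The imaginary part of $\log P$ is bounded. Denote its boundary value at $p\in\mR$ by $\pi n(p)$. For $p>-1$, $n(p)$ counts the points to the right of $p$ in the list
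\[
p_1=\cos\frac\theta b,\quad p_2=\cos\frac{2\pi-\theta}{b},\quad p_3=\cos\frac{2\pi+\theta}{b},\quad p_4=\cos\frac{4\pi-\theta}{b},\quad\ldots,
\]
which is continued as long as the angle is less than $\pi$. The list has $N+1$ entries if $\theta'<q$, and we then put $p_*=p_{N+1}=-\cos((q-\theta')/b)$. Otherwise it has $N$ entries, and we put $p_*=-1$. For $p=-\cosh(v/b)$, $v>0$, we find
\begin{equation}\label{n}
n=N+\frac1\pi\arg\big(\cosh(v+iq)-\cos\theta'\big)\in(N,N+1).
\end{equation}
In particular $n(p)=b+O(|p|^{-b})$ as $p\to-\infty$, and
\begin{equation}\label{dn}
\frac{dn}{dv}=\frac{\sin q\,(\cos q-\cos\theta'\cosh v)}{\pi\,(\cosh v-\cos(q-\theta'))(\cosh v-\cos(q+\theta'))}.
\end{equation}

The signed measure $\nu=-dn$ has mass $b$. It consists of unit atoms at the $p_l$ and a density on $(-\infty,-1)$. The functions $\log P$ and $\int\log(w-p)\,d\nu(p)$ have bounded imaginary parts with the same boundary values, and their difference tends to $0$ at $i\infty$. So they coincide. Using also the expansion of $\log P$, we get
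\begin{equation}\label{nu}
F(s)=\exp\Big(-\lambda\int\log(s+ip)\,d\nu(p)\Big),\qquad\int p\,d\nu(p)=0.
\end{equation}

To split off a positive measure, define
\[
n_0(p)=\inf_{p'\le p}n(p'),\qquad \nu_0=-dn_0,\qquad h=n-n_0,\qquad W=\int_{\mR}h(p)\,dp.
\]
Then $\nu_0$ is the sum of $\delta_{p_1}+\dots+\delta_{p_N}$ and a positive measure of mass $\eps$ on $(-\infty,p_*]$. Moreover $0\le h\le1$, and $h=0$ to the right of $p_*$.

\begin{lemma}\label{split}
Let $0<\lambda\le1$ and $f_0=f_{\lambda\nu_0}$. There is a positive measure $\rho$ on $(-\infty,p_*]$, of mass $\lambda W$, such that
\[
e_M\Psi=f_0-i\int f_0*e_{1,p}\,d\rho(p).
\]
\end{lemma}
\begin{proof}
Integration by parts in (\ref{nu}) gives $F=H\,\mathcal{L}f_0$, with
\[
H(w)=\exp\int\frac{\lambda h(p)}{w-p}\,dp.
\]
Since $0\le\lambda h\le1$, we have ${\rm Im}\,H\le0$ in the upper half-plane. Also, $H$ is real and analytic on $(p_*,\infty)$, and $w(H(w)-1)\to\lambda W$ as $w\to i\infty$. Nevanlinna's representation theorem yields $H=1+\int(w-p)^{-1}d\rho(p)$ with $\rho$ as stated. Finally, $w-p=i(s+ip)$.
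\end{proof}

The size of the perturbation is estimated in the next lemma.

\begin{lemma}\label{W}
Let $N\in\{2,3\}$.
\begin{enumerate}
\item If $\theta'\ge\max(\pi/2,q)$, then $W=0$.
\item If $\pi/2<\theta'<q$, then $W\le0.336/b^2$.
\item If $\theta'\le\pi/2$, then $W\le W_N(b)$, where
\begin{align*}
W_2(b)&=-(b-1)\cos(2\pi/b)-1\le\min\big(0.217,\ \eps(1-\eps)\big),\\
W_3(b)&=2^{-1/2}(4-b)(\pi-1-2\pi/b)\le0.125.
\end{align*}
Here $W_2$ decreases on $[5/2,3]$, and $W_3$ is concave with its maximum in $(3.4,3.5)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. In this case (\ref{dn}) is nonnegative, so $n=n_0$.

2. Put $\alpha=q-\theta'\in(0,\pi/2)$ and $\beta=q+\theta'$. By Fubini's theorem,
\[
W=\int_0^\infty\Big(\cosh\frac vb-\cos\frac\alpha b\Big)\Big(-\frac{dn}{dv}\Big)_+dv.
\]
We have $\cosh(v/b)-1\le b^{-2}(\cosh v-1)$ and $1-\cos\alpha\ge4\alpha^2/\pi^2$. So the first factor is at most $\frac{\pi^2}{8b^2}(\cosh v-\cos\alpha)$. Since $\cos\theta'<0$, we also have $\cos\theta'\cosh v-\cos q\le2\sin\frac\alpha2\sin\frac\beta2$. Therefore
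\[
W\le\frac{\pi\sin q}{8b^2}\int_0^\infty\frac{2\sin\frac\alpha2\sin\frac\beta2}{v^2/2+2\sin^2\frac\beta2}\,dv=\frac{\pi^2}{8b^2}\sin q\sin\frac\alpha2.
\]
It remains to note that $\sin q\sin\frac\alpha2\le\cos\alpha\sin\frac\alpha2\le2/(3\sqrt6)$.

3. Now (\ref{dn}) can only change sign from positive to negative, so $h=(n-b)_+$. By (\ref{n}) and the formula for $p_*$, this function is largest when $\theta'=0$. In that case $\nu=\sum_{l\le N}\delta_{p_l}+\eps\delta_{p_*}-dh$, and (\ref{nu}) gives $W=-\sum_{l\le N}p_l-\eps p_*$.

For $N=2$ this equals $W_2(b)$. With $r=\eps/b\in(0,1/3)$ we have $1+W_2=\frac{1+r}{1-r}\cos\pi r$. From $\cos\pi r\le1-\frac92r^2$ and $\frac92(1+\eps)\ge(2+\eps)^2$ we get $W_2\le\eps-\eps^2$. The function $L(r)=\log(1+W_2)$ satisfies $L''<-8$, $L(1/5)<0.1936$ and $-0.2<L'(1/5)<0$. Hence it decreases for $r\ge1/5$, and $L<0.1961<\log1.217$ everywhere.

For $N=3$ and $\theta'=0$ we get
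\[
W=-2\cos\frac\pi b-(b-2)\cos\frac{3\pi}b=\cos\frac\pi b\,\Big((b-2)\Big(1-2\cos\frac{2\pi}b\Big)-2\Big).
\]
This is at most $W_3(b)$, because $-\cos\frac{2\pi}b\le\frac{2\pi}b-\frac\pi2$ and $\cos\frac\pi b\le2^{-1/2}$. The maximum of $W_3$ is $0.1248\ldots$, attained at $b^2=8\pi/(\pi-1)$.
\end{proof}

\section{The bound of the kernel when $0<a\le1$}\label{bounds}

In view of Lemma \ref{red}, we assume in the next three subsections that
\[
2<b<4,\qquad b\ne3,\qquad 1/2\le\lambda<1.
\]
In particular $M>1$. We measure the size of $t$ by
\[
\tau=(t/t_0)^{1-\lambda},\qquad t_0=M+2.8,\qquad\mbox{and put}\qquad \tau_1=\max\Big(\frac52,\frac{3}{4(b-2)}\Big).
\]

\subsection{Small values of $t$}

\begin{lemma}\label{small}
If $\tau\le1$, then $|\Psi(t,\xi)|\le1$.
\end{lemma}
\begin{proof}
By (\ref{zero}), $J_M(t)>0$. By Lemma \ref{bes}, $|J_{M+bj}(t)|\le J_{M+2j}(t)$ for $j\ge1$. By (\ref{geg}), the $j$-th coefficient in (\ref{psi}) has modulus at most $c_j(\lambda)\le c_j(M/2)$. So (\ref{psi}) is dominated term by term by (\ref{neu}).
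\end{proof}

\subsection{Intermediate values of $t$}

\begin{lemma}\label{pert}
Let $\theta'\neq q$. Suppose that $\nu_0$ has mass at least $\ell>0$ on $(-\infty,p_1-d]$, where $d>0$, and that $0<D\le\min(1.7,\,p_1-p_*)$. Put
\[
G(\lambda)=Z_1+\max\Big(Z_\ell,\frac{0.115\,b\lambda}{d}\Big),\qquad Z_\ell=\Big(\frac{(b-\ell)\lambda}{d(b\lambda+2.8)}\Big)^{\ell\lambda},\qquad C=\frac{2.21\,W}{D}.
\]
Then, for $\tau\ge1$,
\begin{equation}\label{GC}
|\Psi(t,\xi)|\le\max\big(G(1/2),G(1)\big)\,\tau^{-\min(1,\ell)}+C\tau.
\end{equation}
\end{lemma}
\begin{proof}
We estimate the two terms in Lemma \ref{split}. Let $\beta=\min(1,\ell\lambda)$. Split $\lambda\nu_0$ into $\lambda\delta_{p_1}$, a measure of mass $\beta$ on $(-\infty,p_1-d]$, and a nonnegative remainder. Theorem \ref{MK}, Lemma \ref{two} and (\ref{gam}) give
\[
\frac{|f_0|}{e_M}\le\frac{d^{-\lambda}e_{M-\lambda}+d^{-\beta}e_{M-\beta}}{e_M}\le\Big(\frac{M-\lambda}{dt}\Big)^\lambda+\Big(\frac{M-\beta}{dt}\Big)^\beta\le G(\lambda)\,\tau^{-\min(1,\ell)}.
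\]
In the last step we used $t/t_0\ge\tau^2$ and $M-1\le0.115M(M+2.8)$. The function $\lambda\log\frac{\lambda}{b\lambda+2.8}$ is convex. Hence $G$ is convex, and its maximum on $[1/2,1]$ is attained at an endpoint.

For $p\le p_*$, the second bound of Lemma \ref{two} gives $|f_0*e_{1,p}|\le(1+\lambda)D^{-\lambda}e_{M+1-\lambda}$. By (\ref{gam}), the second term divided by $e_M$ is thus at most
\[
\frac{\lambda(1+\lambda)W}{D^\lambda}\,\frac{\Gamma(M)\,t^{1-\lambda}}{\Gamma(M+1-\lambda)}\le\frac{\lambda(1+\lambda)W}{D^\lambda}\Big(\frac{M+2.8}{M-\lambda/2}\Big)^{1-\lambda}\tau\le\frac{1.7\,W}{D}\,g(\lambda)\,\tau,
\]
where $g(\lambda)=\lambda(1+\lambda)1.7^{-\lambda}\big(\frac{2\lambda+2.8}{1.5\lambda}\big)^{1-\lambda}$ and we used $M\ge2\lambda$. Since $1+\log X\le X$,
\[
\frac{g'(\lambda)}{g(\lambda)}\le\frac1{1+\lambda}+\frac{1+2\lambda}{\lambda+1.4}-\log6.8\le\frac23+\frac54-\log6.8<0.
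\]
So $g(\lambda)\le g(1/2)<1.3$.
\end{proof}

\begin{lemma}\label{mid}
If $1\le\tau\le\tau_1$, then $|\Psi(t,\xi)|\le1$.
\end{lemma}
\begin{proof}
By continuity we may assume $\theta'\ne q$. If $W=0$, then $|e_M\Psi|=|f_0|\le e_M$. So by Lemma \ref{W} we may assume $\theta'<\max(\pi/2,q)$. We choose $\ell,d,D$ from
\[
p_1-p_2=2\sin\frac\pi b\sin\frac{\pi-\theta}b,\qquad p_1-p_3=2\sin\frac\pi b\sin\frac{\pi+\theta}b
\]
and $p_1-p_4=2\sin\frac{2\pi}b\sin\frac{2\pi-\theta}b$. There are three cases.

{\em Case I: $N=2$, $\theta\le\pi/2$.} We can take $\ell\le b-1$ and $d\le2\sin\frac\pi b\sin\frac\pi{2b}\le p_1-p_2$. If $p_*=-1$, then $p_1-p_*>1.7$. Otherwise $p_1-p_*\ge2\sin^2\frac\pi b$. This is at least $1.5$, and at least $1.7$ when $b\le8/3$.

{\em Case II: $N=2$, $\pi/2<\theta<(b-2)\pi$.} Here $b>5/2$ and $p_*=p_3$, so $D=1.5$ is allowed. For $b\le8/3$ we take $\ell\le b-1$ and $d\le2\sin\frac\pi b\sin\frac{(3-b)\pi}b\le p_1-p_2$. For $b\ge8/3$ we take $\ell\le b-2$ and $d\le2\sin^2\frac\pi b\le p_1-p_3$.

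{\em Case III: $N=3$, $\theta>\min(\pi/2,(4-b)\pi)$.} We take $\ell\le b-2$ and $d\le p_1-p_3$. Note that $2\sin\frac\pi b\sin\frac{2\pi}b$ is at least $\sqrt2$, and at least $1.5$ when $b\le3.5$. By concavity in $\theta$, it follows that $p_1-p_3\ge1.5$ for $b\le3.5$, and that $p_1-p_3\ge\min\big(\sqrt2,\,2\sin\frac\pi b\sin\frac{(5-b)\pi}b\big)$ for $b\ge3.5$. Whether $p_*=-1$ or $p_*=p_4$, we have $p_1-p_*\ge\sqrt2$.

These admissible values of $d$ are nonincreasing in $b$, and $G$ increases with $b$ when $\ell$ and $d$ are fixed. On an interval of values of $b$ it is therefore enough to compute $\ell$ at the left endpoint, and $d$ and $G$ at the right endpoint. With the bounds for $W$ from Lemma \ref{W}, this gives the following table. The last four columns are upper bounds.
\[
\begin{array}{c|c|ccc|cccc}
\mbox{Case}&b&\ell&d&D&W&G(1/2)&G(1)&C\\ \hline
\mbox{I}&[2,\,2.25]&1&1.266&1.7&0.217&0.71&0.41&0.283\\
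&[2.25,\,2.5]&1.25&1.118&1.7&0.217&0.70&0.52&0.283\\
&[2.5,\,8/3]&1.5&1.026&1.7&0.217&0.67&0.60&0.283\\
&[8/3,\,2.8]&5/3&0.958&1.5&0.179&0.67&0.68&0.264\\
&[2.8,\,3]&1.8&0.866&1.5&0.123&0.72&0.80&0.182\\ \hline
\mbox{II}&[2.5,\,8/3]&1.5&0.707&1.5&0.054&0.84&0.87&0.080\\
&[8/3,\,2.8]&2/3&1.623&1.5&0.054&0.91&0.58&0.080\\
&[2.8,\,3]&0.8&1.5&1.5&0.054&0.89&0.57&0.080\\ \hline
\mbox{III}&[3,\,3.2]&1&1.5&\sqrt2&0.101&0.82&0.50&0.158\\
&[3.2,\,3.5]&1.2&1.5&\sqrt2&0.125&0.78&0.54&0.196\\
&[3.5,\,3.8]&1.5&1.231&\sqrt2&0.125&0.80&0.71&0.196\\
&[3.8,\,3.9]&1.8&1.117&\sqrt2&0.125&0.76&0.80&0.196\\
&[3.9,\,4]&1.9&1&\sqrt2&0.038&0.80&0.91&0.060
\end{array}
\]

The right-hand side of (\ref{GC}) is convex in $\tau$, so only $\tau=1$ and $\tau=\tau_1$ need to be checked. At $\tau=1$ it is less than $1$ in every row. If $b\ge2.3$, then $\tau_1=5/2$. The value there is at most $\frac25(1-C)+\frac52C<1$ when $\ell\ge1$, because $C<2/7$. It is at most $\sqrt{2/5}+0.2<1$ in the two rows with $\ell<1$. If $b<2.3$, then $\tau_1=3/(4\eps)$ and $C\le1.3\,\eps(1-\eps)$. The value at $\tau_1$ is then at most $0.95\,\eps+0.975(1-\eps)<1$.
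\end{proof}

\subsection{Large values of $t$}

Let $\Phi(t,\zeta)$ be the series (\ref{psi}) with $\frac{\lambda+j}{\lambda}C_j^\lambda(\xi)$ replaced by $c_j(\lambda)\zeta^j$. It is entire in $\zeta$. By (\ref{geg}) and the maximum principle,
\begin{equation}\label{max}
|\Psi(t,\xi)|\le\max_{|\zeta|=1}|\Phi(t,\zeta)|.
\end{equation}
Write $\zeta=e^{ib\phi_0}$. Since $b<4$, the set $\phi_0+\frac{2\pi}b\mathbb{Z}$ meets $(0,\pi)$ in $k\le2$ points $\phi_l$. Put $\Sigma=\sum_l\sin\phi_l$. Then $\Sigma\le1$ if $k\le1$, and $\Sigma\le2\cos(\pi/b)$ if $k=2$.

\begin{lemma}\label{cont}
For all $t>0$,
\[
|\Phi(t,\zeta)|\le\frac{\Gamma(M)}{\Gamma(2\lambda)}\,t^{2\lambda-M}\,(\Sigma+\Delta),\qquad \Delta=\frac{2\,t^{-\lambda}}{\pi(1-\lambda)}\Big(1+k\Big(\frac{19}6\Big)^\lambda|\sin2\pi\lambda|\Big).
\]
\end{lemma}
\begin{proof}
As in (\ref{F}), the Laplace transform of $e_M\Phi$ is $F_\zeta=(2/R)^M(1-\zeta z)^{-2\lambda}$. Put $u=i\phi$, so that $w=\cos\phi$. Since $2^b\le b^2$,
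\[
|F_\zeta|=(2^b/b^2)^\lambda\,|E|^{-2\lambda}\le|E|^{-2\lambda},\qquad E=\frac2b\sin\frac{b(\phi-\phi_0)}2.
\]
The function $F_\zeta$ continues analytically to the $w$-plane slit along the rays $w=X-i\sigma$, $\sigma\ge0$, where $X=\pm1$ or $X=\cos\phi_l$. We have $|E|^2\ge S:=\sinh^2({\rm Im}\,\phi)$, so $F_\zeta\to0$ uniformly at infinity. The Bromwich contour can thus be replaced by Hankel loops around these rays.

Let $A=\sqrt{1-X^2}$. On the ray through $X$ we have $\frac{X^2}{1+S}+\frac{\sigma^2}S=1$, whence $\sigma^2/S\le A^2+S$. Distinguishing $S\le\sigma$ and $S\ge\sigma$, we obtain
\begin{equation}\label{ray}
\sigma^2/|E|^2\le A^2+\sigma.
\end{equation}
For $X=\pm1$ this gives $|F_\zeta|\le\sigma^{-\lambda}$ on both sides of the ray. Near $X$ we have $F_\zeta=O(|w-X|^{-\lambda})$, so the loop can be collapsed onto the ray. Each of these two loops contributes at most $\Gamma(1-\lambda)t^{\lambda-1}/\pi$.

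Now let $X=\cos\phi_l$ and $\delta=\phi-\phi_l$. Near the ray, $F_\zeta=c\,(s+iX)^{-2\lambda}V^{2\lambda}$ with a constant $|c|\le1$, where
\[
V=\frac{X-w}{\frac2b\sin\frac{b\delta}2}=\Big(A+X\tan\frac\delta2\Big)\frac{b\sin\delta}{2\sin\frac{b\delta}2}
\]
is holomorphic and has no zeros. Subtracting the value $V(X)=A$, we see that the loop contributes at most
\begin{equation}\label{loop}
A^{2\lambda}e_{2\lambda}(t)+\frac{|\sin2\pi\lambda|}{\pi}\int_0^\infty e^{-t\sigma}\sigma^{-2\lambda}\,|V^{2\lambda}-A^{2\lambda}|\,d\sigma.
\end{equation}

We claim that $|V^{2\lambda}-A^{2\lambda}|\le2(19\sigma/6)^\lambda$. For $\sigma\ge3A^2/8$, (\ref{ray}) bounds the left-hand side by $(11\sigma/3)^\lambda+(8\sigma/3)^\lambda$, and the claim follows by concavity. On the disc $|w-X|\le3A^2/8$ we have $|1-w^2|\ge A^2-2|w-X|$, so that
\[
|\delta|\le\int_0^{3A^2/8}(A^2-2r)^{-1/2}dr=A/2.
\]
By the product formula for the sine, the Taylor coefficients of $\log\frac{b\sin\delta}{2\sin(b\delta/2)}$ are nonnegative and increase with $b$. Comparison with $b=4$ gives
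\[
|\log(V/A)|\le-\log(1-\tan\tfrac14)-\log\cos\tfrac12<\tfrac12.
\]
Hence $|V^{2\lambda}-A^{2\lambda}|\le2A^{2\lambda}$ on the disc. For $\sigma\le3A^2/8$, the Schwarz lemma improves this to $2A^{2\lambda}\cdot8\sigma/(3A^2)\le2(8\sigma/3)^\lambda$. The claim is proved.

The integral in (\ref{loop}) is thus at most $2(19/6)^\lambda\Gamma(1-\lambda)t^{\lambda-1}$. We add all contributions and use $A^{2\lambda}\le A$ and $\Gamma(2\lambda)\Gamma(2-\lambda)\le1$.
\end{proof}

\begin{lemma}\label{large}
If $\tau\ge\tau_1$, then $|\Psi(t,\xi)|\le1$.
\end{lemma}
\begin{proof}
We combine (\ref{max}) and Lemma \ref{cont}. Put $\gamma=(2\lambda-1)/(1-\lambda)\ge0$. Then $t^{-\lambda}=t_0^{-\lambda}\tau^{-1-\gamma}$, $1/(1-\lambda)=2+\gamma$ and $|\sin2\pi\lambda|\le\pi(1-\lambda)\gamma$. Since $t_0\ge3.8$ and $\tau\ge5/2$,
\[
\tau\Delta\le(2/5)^\gamma\big(0.654+(0.327+1.826k)\gamma\big).
\]
Maximizing over $\gamma$, we find $\tau\Delta\le1.15$ for $k\le1$ and $\tau\Delta\le1.86$ for $k=2$.

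By log-convexity in $\lambda$, $(M/t_0)^\lambda\le\big(\frac{4\lambda}{4\lambda+2.8}\big)^\lambda\le\frac23$. As $\Gamma'(X)/\Gamma(X)<\log X$, it follows that
\[
\frac{\Gamma(M)}{\Gamma(2\lambda)}\,t^{2\lambda-M}\le(M/t)^{\lambda(b-2)}\le(3\tau/2)^{2-b}.
\]
For $3<b<4$ this gives $|\Phi|\le(\sqrt2+0.75)/3.75<1$. For $5/2\le b<3$ it gives $|\Phi|\le1.75/\sqrt{3.75}<1$.

For $b<5/2$ we have $2\cos(\pi/b)<0.62$, so $\Sigma+\Delta\le1+1.15/\tau$ for every $k$. Since $b-2\ge3/(4\tau)$, it suffices that
\[
\tau\log(1+1.15/\tau)\le\tfrac34\log(3\tau/2),\qquad\tau\ge5/2.
\]
At $\tau=5/2$ the two sides are $0.946\ldots$ and $0.991\ldots$. The derivative of the left-hand side is at most $1.15^2/(2\tau^2)$, which is less than $3/(4\tau)$.
\end{proof}

\subsection{The main theorem}

The three ranges together give our main result.

\begin{theorem}\label{main}
Let $0<a\le1$ and $(2\ka+m-2)\lfloor1/a\rfloor\ge1$. Then
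\[
|B_{\kappa,a}(x,y)|\le1,\qquad x,y\in\mR^m.
\]
In particular, this holds for all $0<a\le1$ and all $\kappa\ge0$ when $m\ge3$.
\end{theorem}
\begin{proof}
Lemmas \ref{small}, \ref{mid} and \ref{large}, with continuity in $b$, give $\|\Psi_{b,\lambda}\|\le1$ for $2\le b\le4$ and $1/2\le\lambda<1$. Every $\lambda\ge1/2$ is an integer multiple of a number in $[1/2,1)$. So Lemma \ref{red} extends the bound to $2\le b\le4$ and all $\lambda\ge1/2$.

In general, put $k=\lfloor1/a\rfloor$. Then $2\le b/k<4$ and $k\lambda\ge1/2$. By Lemma \ref{red} again, $\|\Psi_{b,\lambda}\|\le\|\Psi_{b/k,k\lambda}\|\le1$. Now apply (\ref{ros}).
\end{proof}

Recall that (\ref{one}) holds for $a=2$ \cite{Ro}, and fails for all $m$ and $\kappa$ when $a\in(1,2)\cup(2,\infty)$ \cite[Theorem 1.2]{GIT23}. With the Riesz--Thorin theorem, we obtain the following.

\begin{corollary}\label{class}
Let $2\ka+m\ge3$. Then (\ref{one}) holds if and only if $0<a\le1$ or $a=2$. For these $a$, the $(\kappa,a)$-generalized Fourier transform satisfies
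\[
\|\mathcal{F}_{\kappa,a}f\|_{p'}\le\|f\|_p,\qquad 1\le p\le2,\quad 1/p+1/p'=1.
\]
The norms refer to the multiple of $|x|^{a-2}\prod_{\alpha\in\mathcal{R}}|\langle\alpha,x\rangle|^{\kappa(\alpha)}dx$ for which $e^{-|x|^a/a}$ has integral $1$.
\end{corollary}

\begin{remark}
When $b$ is an integer, $\Psi$ is the characteristic function of a Dirichlet mean of $p_1,\dots,p_b$. This is the integral over a simplex used in \cite[Section 4]{GIT23}, see also \cite{DD}. In Lemma \ref{split}, its role is taken by $f_0/e_M$.
\end{remark}

\section{The kernel in dimensions one and two}\label{low}

\subsection{The bound when $m=1$}

In dimension one, the hypothesis of Theorem \ref{main} can be relaxed to $\lambda\ge0$.

\begin{theorem}\label{dim1}
Let $m=1$ and $\ka\ge1/2$. Then (\ref{one}) holds if and only if $0<a\le1$ or $a=2$.
\end{theorem}
\begin{proof}
As above, only $0<a\le1$ needs proof. We have $M\ge0$, $b\ge2$ and, by \cite{BKO} (see \cite[Section 2]{GIT23}),
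\[
B_{\kappa,a}(x,y)=\Gamma(M+1)(2/t)^M\big(J_M(t)+{\rm sgn}(xy)\,e^{-i\pi b/2}J_{M+b}(t)\big).
\]
For $t\le M+2$, this is dominated by (\ref{neu}), using (\ref{zero}) and Lemma \ref{bes}.

Let $t\ge M+2$. From $\Gamma'(X)/\Gamma(X)<\log X$ and Jensen's inequality, $\Gamma(M+1)\le(1+M/2)^M$. So the second term has modulus at most $\max|J_2|=0.486\ldots<1/2$.

Denote the first term by $Y(t)$. For $t\le j_M$, the product over the zeros of $J_M$ gives $0\le Y(t)\le e^{-t^2/(4M+4)}\le e^{-1}$. By Bessel's equation $Y^2+Y'^2$ decreases, so for $t\ge j_M$ the largest value of $|Y|$ occurs at the first minimum of $Y$. Sonine's integral \cite[\S12.11]{W} expresses $Y$ as an average of values of $J_0$. Hence this minimum is at least $\min J_0=-0.402\ldots$. In both cases $|Y(t)|<1/2$.
\end{proof}

\subsection{Failure of the bound when $m=2$}

For $m=2$ and $\kappa=0$, the kernel is the limit of (\ref{psi}) as $\lambda\to0$, namely
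\[
K(t)=J_0(t)+2\sum_{j=1}^\infty e^{-i\pi bj/2}J_{bj}(t)\cos j\theta.
\]
Using $\mathcal{L}J_\alpha=R^{-\alpha}/\sqrt{s^2+1}$ and (\ref{F}), we find for any $\lambda>0$ that
\begin{equation}\label{K}
\mathcal{L}K=\frac1{\sqrt{s^2+1}}\,\frac{1-z^2}{1-2\xi z+z^2}=-\frac{F'(s)}{MF(s)}.
\end{equation}
For non-integer $b>2$, (\ref{nu}) then gives
\begin{equation}\label{Knu}
K(t)=\frac1b\int e^{-ipt}\,d\nu(p).
\end{equation}
This is a version of the known splitting of the Schr\"odinger kernel on a flat cone into geometric and diffracted waves, see \cite{Fo,Z}.

\begin{theorem}\label{dim2}
Let $m=2$ and $\kappa=0$. Then (\ref{one}) holds if and only if $2/a\in\mathbb{N}$.
\end{theorem}
\begin{proof}
By \cite{CDL} and \cite[Theorem 1.2]{GIT23}, we only need to treat non-integer $b>2$. Take $\theta'=0$. Then $\nu$ has $N+1$ unit atoms, counted with multiplicity. By Dirichlet's approximation theorem, their exponentials in (\ref{Knu}) all tend to $1$ along some sequence $t\to\infty$. The contribution of the density tends to $0$. Hence $\sup|K|\ge(N+1)/b>1$.
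\end{proof}

The failure persists for small positive multiplicities.

\begin{theorem}\label{counter}
Let $m=2$ and $\mathcal{R}=\{\pm(0,1)\}$. There is a constant $c>0$ such that (\ref{one}) fails whenever $0<1-a<c$ and $0<\ka<c/|\log(1-a)|$. In particular, it fails for $2\ka+m+a=3$ when $a<1$ is close enough to $1$.
\end{theorem}
\begin{proof}
If $x$ and $y$ are positive multiples of $(1,0)$, then (\ref{ros}) gives $B_{\kappa,a}(x,y)=\Psi_{b,\lambda}(t,1)=:\Psi(t)$, with $\lambda=\ka$. Suppose the theorem is false. Then $|\Psi|\le1$ along a sequence of parameters with $b=2+\eps$, $\eps\downarrow0$ and $\lambda\log\eps\to0$.

For $\theta=0$ we have $\nu=\delta_1+2\delta_{p_2}-\varrho(p)\,dp$. By (\ref{dn}),
\[
\varrho(p)\,|dp|=\frac{\sin q\,dv}{\pi(\cosh v-\cos q)},\qquad p=-\cosh(v/b).
\]
Thus $\varrho$ is positive and increasing on $(-\infty,-1)$, with mass $1-\eps$. By (\ref{nu}), $\int|p|\varrho\,dp=-1-2p_2\le1$. Hence $K$ and $K'$ are bounded uniformly in $\eps$. Since $\varrho$ is monotone, integration by parts gives
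\[
\Big|\int e^{-ipt}\varrho(p)\,dp\Big|\le3\int_{-1-1/t}^{-1}\varrho(p)\,dp=O(\eps^{-1}t^{-1/2}).
\]
Choose $t\in[\eps^{-3},\eps^{-3}+2\pi]$ with $t(1-p_2)\in2\pi\mathbb{Z}$. Then $|K(t)|\to3/2$ by (\ref{Knu}).

On the other hand, (\ref{K}) and the convolution formula give
\[
\Psi(t)=\int_0^1K(t-tr)\,\Psi(tr)\,Mr^{M-1}dr.
\]
The probability measure $Mr^{M-1}dr$ gives mass $\eps^{4M}\to1$ to $[0,\eps^4]$. On this interval $tr=O(\eps)$, so $\Psi(tr)\to1$ and $K(t-tr)-K(t)\to0$ uniformly. The integrand is uniformly bounded elsewhere. Therefore $|\Psi(t)|\to3/2$, a contradiction.
\end{proof}

\begin{remark}
If $m=2$ and $a\le1/2$, the condition $2\ka+m+a\ge3$ implies $2\ka\lfloor1/a\rfloor\ge1$. So the conjecture of \cite{GIT16} holds in that range by Theorem \ref{main}. That theorem also shows that, for $m=2$ and any fixed $\ka>0$, the bound (\ref{one}) holds for all sufficiently small $a$.
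\end{remark}

\end{document}
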